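\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Asymptotics of the Airy-kernel determinant\\[4pt]
from a discrete maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We give an elementary proof of the large gap asymptotics of the Airy-kernel
determinant, including the constant term. Riemann-Hilbert analysis is replaced by
the maximum principle for a scalar three-term recurrence.

\section{Introduction}

For real $s$, denote by $K_s$ the trace-class integral operator on $L^2(-s,\infty)$
whose kernel is
\[
K(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai(v)\Ai'(u)}{u-v}
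=\int_0^\infty \Ai(u+\xi)\Ai(v+\xi)\,d\xi
\]
(see \cite{TW}). The purpose of this paper is to give a short proof of the following result.

\begin{theorem}\label{thm}
As $s\to+\infty$,
\begin{equation}\label{main}
\ln\det(I-K_s)=-\frac{s^3}{12}-\frac18\ln s+\chi+O(s^{-3}),
\qquad \chi=\frac1{24}\ln 2+\zeta'(-1),
\end{equation}
where $\zeta$ is the Riemann zeta-function.
\end{theorem}

The function $x\mapsto\det(I-K_{-x})$ is the Tracy-Widom distribution. It is the limit law of
the largest eigenvalue in the Gaussian Unitary Ensemble \cite{TW}, and of the length of the
longest increasing subsequence of a random permutation \cite{BDJ}. Tracy and Widom derived the
nonconstant terms of (\ref{main}) from the Painlev\'e II equation and conjectured the value of $\chi$.

Deift, Its and Krasovsky \cite{DIK} proved (\ref{main}), with the error $O(s^{-3/2})$, by a
Riemann-Hilbert analysis of the Laguerre ensemble. Baik, Buckingham and DiFranco \cite{BBD} gave a
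second Riemann-Hilbert proof, based on Toeplitz determinants. The order $O(s^{-3})$ is sharp and is
not new: the Painlev\'e II asymptotics show that the next term is $3/(64s^3)$ \cite{TW,BBD}.
Lyu, Min and Chen \cite{LMC} recover (\ref{main}) from a Painlev\'e V equation, but they postulate
the required expansion of its solution and do not prove a uniform bound for the remainder.

Following an idea of Dyson \cite{Dyson}, these works approximate $\det(I-K_s)$ by a finite
determinant. Convergence for fixed $s$ is the easy step. The difficulty is to find an estimate for the
finite determinant that is uniform all the way from an explicitly computable regime to the Airy regime.
In \cite{DIK} and \cite{BBD} this estimate requires the steepest descent method, with parametrices in
shrinking discs and with correction terms. Here we obtain it by comparing a positive sequence with
explicit ones.

As in \cite{BBD}, we use the Toeplitz determinants
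\[
D_n=D_n(t)=\det\bigl(I_{j-k}(t)\bigr)_{j,k=0}^{n-1},\qquad
I_k(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{t\cos\theta-ik\theta}\,d\theta,\qquad t>0,
\]
and build them up from $D_0=1$. For each fixed $s$,
\begin{equation}\label{limit}
e^{-t^2/4}D_n(t)\to\det(I-K_s)\qquad\text{as}\quad t\to\infty,\quad
\frac{t-n}{(t/2)^{1/3}}\to s.
\end{equation}
This is well known \cite{BDJ,BOO,J}. A short proof is recalled in the Appendix, so that the reader
can see that no Riemann-Hilbert analysis enters here either.

In Section 2 we recall that $D_{k+1}D_{k-1}/D_k^2=1-x_k^2$, where $(x_k)$ is a positive solution
of the discrete Painlev\'e II equation with $x_0=1$. Positive solutions obey a maximum principle.
In Section 3 we use it to show that
\[
\ln(1-x_k^2)=\ln\frac kt+\frac1{8(t-k)^2}+O\left(\frac t{(t-k)^5}\right)
\]
from $k=1$ up to a distance of order $t^{1/3}$ from $t$. In Section 4 we sum this formula
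twice and obtain Theorem \ref{thm}. Since the formula holds down to $k=1$, there is no
constant of integration to determine: $\zeta'(-1)$ comes from the double sum of $\ln k$.
No property of the Painlev\'e II differential equation is used.

\medskip
\noindent{\bf Remark.}
The new part of the proof is Section 3. The choice of $D_n$ and the summation upwards in $n$ are
taken from \cite{BBD}, which is the closest earlier work. The recurrence for $x_k$ is that of
Periwal and Shevitz \cite{PS} (see also \cite{VA}), and formal expansions of $D_n$ by means of
orthogonal polynomials go back to Goldschmidt \cite{G}. Sub- and supersolutions are a classical tool,
and the use of positivity to extract asymptotics from nonlinear recurrences goes back to Freud
\cite{F} and to Lew and Quarles \cite{LQ}. Duits and Holcomb \cite{DH} found a double scaling limit
of the same recurrence, under a different boundary condition, by the Newton-Kantorovich method.
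Explicit bounds for $x_k^2-(1-k/t)$ in part of our range were recently obtained by Xia \cite{X}
with Riemann-Hilbert methods.

\section{Difference identity and the discrete Painlev\'e II equation}

Let $\Phi_k(z)$, $k=0,1,\dots$, be the monic orthogonal polynomials for the inner product
\[
\ip fg=\frac1{2\pi}\int_{-\pi}^{\pi}f(e^{i\theta})\overline{g(e^{i\theta})}\,
e^{t\cos\theta}\,d\theta .
\]
Their coefficients are real because the weight is even. Put
\[
\Phi_k^*(z)=z^k\Phi_k(1/z),\qquad h_k=\ip{\Phi_k}{\Phi_k}=\ip{\Phi_k^*}{\Phi_k^*},\qquad
a_k=\Phi_k(0),\qquad x_k=(-1)^ka_k .
\]
In particular $x_0=1$. We use the following textbook facts \cite[Section 1.5]{S}.
First, $h_k=D_{k+1}/D_k$. Second, for $k\ge1$ the polynomial $\Phi_k^*$ is orthogonal to
$z,\dots,z^k$, and the Szeg\H o relations hold:
\begin{equation}\label{szego}
z\Phi_k=\Phi_{k+1}-a_{k+1}\Phi_k^*,\qquad
\Phi_k^*=a_k\Phi_k+(1-a_k^2)\Phi_{k-1}^*,\qquad h_k=(1-a_k^2)h_{k-1}.
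\end{equation}
Third, we have Heine's formula, which we write in terms of the Haar probability measure on the
unitary group:
\begin{equation}\label{heine}
D_k\,\Phi_k(z)=\int_{U(k)}\det(z-U)\,e^{\frac t2(\tr U+\tr\overline U)}\,dU .
\end{equation}

It follows that, for $k\ge1$, we have $|x_k|<1$ and the difference identity
\[
\ln D_{k+1}-2\ln D_k+\ln D_{k-1}=\ln(1-x_k^2).
\]
As $D_0=1$ and $D_1=I_0(t)$, summing twice gives
\begin{equation}\label{sum}
\ln D_n=n\ln I_0(t)+\sum_{k=1}^{n-1}(n-k)\ln(1-x_k^2).
\end{equation}

Next we derive the recurrence of \cite{PS}. For polynomials $f,g$, integration by parts in
$\theta$ gives
\[
\ip f{zg'}-\ip{zf'}g=\frac t2\bigl(\ip{zf}g-\ip f{zg}\bigr).
\]
Take $f=\Phi_k$, $g=\Phi_k^*$ with $k\ge1$. The coefficient of $z^k$ in $\Phi_k^*$ is $a_k$, so the
left-hand side equals $ka_kh_k$. By (\ref{szego}),
\[
\ip{z\Phi_k}{\Phi_k^*}=-a_{k+1}h_k,\qquad
\ip{\Phi_k}{z\Phi_k^*}=\bigl(-a_k^2a_{k+1}+(1-a_k^2)a_{k-1}\bigr)h_k .
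\]
We arrive at the discrete Painlev\'e II equation
\begin{equation}\label{dP}
(1-x_k^2)\,\frac{x_{k-1}+x_{k+1}}2=\frac kt\,x_k,\qquad k\ge1 .
\end{equation}

Finally, put $z=0$ in (\ref{heine}) and expand the exponential:
\[
D_kx_k=\sum_{p,q\ge0}\frac{(t/2)^{p+q}}{p!\,q!}\int_{U(k)}\det U\,(\tr U)^p(\tr\overline U)^q\,dU .
\]
Each integrand is the character of a representation of $U(k)$, so each integral is a nonnegative
integer. Hence $x_k\ge0$ for all $k$. At the first index with $x_k=0$, equation (\ref{dP}) would
give $x_{k-1}+x_{k+1}=0$, which is impossible. Therefore
\begin{equation}\label{pos}
x_0=1,\qquad 0<x_k<1\quad\text{for } k\ge1 .
\end{equation}

\section{Evaluation of the difference identity}

In this section we use only (\ref{dP}) and (\ref{pos}). From now on $t$ is a positive integer.

\subsection{Maximum principle}

For a real sequence $y$ with $y_k>0$, write
\[
\rho_k(y)=\frac{y_{k-1}+y_{k+1}}{2y_k}.
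\]
Then (\ref{dP}) reads $(1-x_k^2)\rho_k(x)=k/t$. Consequently, if $k\ge1$ and $c=x_k/y_k$, then
\begin{align}
x_j\le cy_j\ \text{ for } j=k\pm1\quad&\Longrightarrow\quad(1-x_k^2)\rho_k(y)\ge k/t,\label{max}\\
x_j\ge cy_j\ \text{ for } j=k\pm1\quad&\Longrightarrow\quad(1-x_k^2)\rho_k(y)\le k/t.\label{min}
\end{align}
We shall apply (\ref{max}) at a maximum of $x_j/y_j$, and (\ref{min}) at a minimum.
Sequences $y$ with constant $\rho_k(y)$ already give the leading behavior of $x$.

\begin{lemma}\label{rough}
For $0\le n\le t$,
\[
\left|x_n^2-\left(1-\frac nt\right)\right|\le 3t^{-2/3}.
\]
\end{lemma}

\noindent{\bf Proof.}
Put $\delta=t^{-1/3}\le1$, so that $\cosh\delta\le1+\delta^2$ and $\cos\delta\ge1-\delta^2$.

Let $y_j=\cosh(\delta(j-n))$. The ratio $x_j/y_j$ tends to zero, so it attains its maximum over
$j\ge0$ at some $k$. Then $(1-x_k^2)\cosh\delta\ge k/t$, by (\ref{max}) if $k\ge1$ and trivially
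if $k=0$. Hence
\[
x_k^2\le1-\frac kt+\delta^2\le1-\frac nt+\delta^2+\delta^3|k-n| .
\]
Since $y_k^2\ge\max(1,\delta|k-n|)$, we obtain $x_n^2\le x_k^2/y_k^2\le1-n/t+2\delta^2$.

Now let $y_j=\cos(\delta(j-n))$, and let $k$ minimize $x_j/y_j$ over those $j\ge0$ for which
$\delta|j-n|<\pi/2$. If $k\ge1$, then (\ref{min}) applies, because at a neighbor $j$ of $k$ outside
this range we have $y_j\le0<x_j$. Thus $(1-x_k^2)\cos\delta\le k/t$, which is also true for $k=0$.
Since $x_n\ge x_k/y_k\ge x_k$, we obtain
\[
x_n^2\ge x_k^2\ge1-\frac kt-\delta^2\ge1-\frac nt-\left(\frac\pi2+1\right)\delta^2 .\qquad\Box
\]

\subsection{Asymptotics}

Write $m=t-k$. For the approximation $y_k=\sqrt{m/t}$ given by Lemma \ref{rough}, we have
$\rho_k(y)=1-1/(8m^2)+O(m^{-4})$. Equation (\ref{dP}) then suggests that $1-x_k^2$ is close to
$(k/t)(1+1/(8m^2))$. We prove this by perturbing the last expression in both directions.
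Lemma \ref{rough} is needed only at one endpoint.

\begin{lemma}\label{sharp}
There is a constant $L$ such that, for all sufficiently large $t$,
\begin{equation}\label{key}
\ln(1-x_k^2)=\ln\frac kt+\frac1{8m^2}+O\left(\frac t{m^5}\right),\qquad m=t-k,
\end{equation}
for $1\le k\le t-Lt^{1/3}$. The implied constant is independent of $k$ and $t$.
\end{lemma}

\noindent{\bf Proof.}
Let $L\ge12$, put $M=\lceil Lt^{1/3}\rceil$, and let $t$ be so large that $M\le t/3$.
Until $L$ is fixed below, all implied constants are absolute; in particular, they do not depend on $L$.
We work in the range $0\le k\le t-M$, where
\begin{equation}\label{range}
M\le m\le t\le M^3 .
\end{equation}
Define two positive sequences $y^+$ and $y^-$ in this range by
\begin{equation}\label{barrier}
1-(y_k^\pm)^2=\frac kt\left(1+\frac1{8m^2}\mp\frac{M^6}{2tm^5}\right).
\end{equation}
Equivalently, $y_k^\pm=Y_\pm(m)/\sqrt t$, where
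\[
Y_\pm(m)=\sqrt{m\,(1+g_\pm(m))},\qquad
g_\pm(m)=\left(1-\frac mt\right)\left(\pm\frac{M^6}{2m^6}-\frac t{8m^3}\right).
\]
By (\ref{range}), $|g_\pm|\le5/8$ on the real interval $[M,t]$, so the definition makes sense.
We claim that, if $L$ is large enough,
\begin{equation}\label{trap}
y_k^-\le x_k\le y_k^+,\qquad 0\le k\le t-M .
\end{equation}

\medskip\noindent
1) {\it The endpoints.} At $k=0$ we have $y_0^\pm=1=x_0$. At $k=t-M$ we have
$t(y_k^\pm)^2/M-1=g_\pm(M)$ and $\pm g_\pm(M)\ge\frac23\cdot\frac38=\frac14$, whereas
Lemma \ref{rough} gives $|tx_k^2/M-1|\le3/L\le\frac14$. So (\ref{trap}) holds at both endpoints.

\medskip\noindent
2) {\it The sequences $y^\pm$ are a super- and a subsolution.}
On $[M,t]$, the inequalities (\ref{range}) give $g_\pm^{(j)}(m)=O(M^3m^{-3-j})$ for $j=0,1,2$.
As $1+g_\pm\ge3/8$, it follows that
\[
\frac1{Y_\pm(m)}=m^{-1/2}\left(1+O\left(\frac{M^3}{m^3}\right)\right),\qquad
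Y_\pm''(m)=-\frac14m^{-3/2}\left(1+O\left(\frac{M^3}{m^3}\right)\right).
\]
Also $\int_{-1}^1(1-|u|)(m+u)^{-3/2}du=m^{-3/2}(1+O(m^{-2}))$, and $m^{-2}\le M^3/m^3$ by
(\ref{range}). Therefore, for $0<k<t-M$,
\[
\rho_k(y^\pm)=1+\frac1{2Y_\pm(m)}\int_{-1}^1(1-|u|)\,Y_\pm''(m+u)\,du
=1-\frac1{8m^2}+O\left(\frac{M^3}{m^5}\right).
\]
When we multiply this by (\ref{barrier}), the terms $1/(8m^2)$ cancel:
\begin{align*}
\frac tk\bigl(1-(y_k^\pm)^2\bigr)\rho_k(y^\pm)
&=1\mp\frac{M^6}{2tm^5}\bigl(1+O(m^{-2})\bigr)+O\left(\frac{M^3}{m^5}\right)\\
&=1\mp\frac{M^6}{2tm^5}\bigl(1+O(L^{-2})\bigr).
\end{align*}
In the last step we used $m\ge L$ and $t/M^3\le L^{-3}$. Now fix $L$ so large that the factor
$1+O(L^{-2})$ is positive. Then
\begin{equation}\label{subsuper}
\bigl(1-(y_k^+)^2\bigr)\rho_k(y^+)<\frac kt<\bigl(1-(y_k^-)^2\bigr)\rho_k(y^-),
\qquad 0<k<t-M .
\end{equation}

\medskip\noindent
3) {\it Comparison.} Suppose that the maximum of $x_j/y_j^+$ over $0\le j\le t-M$ exceeds $1$.
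By 1), it is attained at an interior point $k$. There (\ref{max}), the inequality $x_k>y_k^+$,
and (\ref{subsuper}) give
\[
\frac kt\le(1-x_k^2)\rho_k(y^+)<\bigl(1-(y_k^+)^2\bigr)\rho_k(y^+)<\frac kt,
\]
a contradiction. If the minimum of $x_j/y_j^-$ is less than $1$, then (\ref{min}) gives the same
chain for $y^-$ with all inequalities reversed. This proves (\ref{trap}).

\medskip
With $L$ fixed we have $M^6=O(t^2)$, so (\ref{barrier}) and (\ref{trap}) yield
\[
\frac tk\,(1-x_k^2)=1+\frac1{8m^2}+O\left(\frac t{m^5}\right),\qquad 1\le k\le t-M .
\]
Since $m^{-4}\le t/m^5\le m^{-2}$, taking logarithms gives (\ref{key}) for large $t$. $\Box$

\section{Proof of Theorem \ref{thm}}

We need two classical expansions, that of the Bessel function $I_0$ and that of the Barnes
$G$-function \cite[Sections 10.40 and 5.17]{NIST}:
\begin{gather}
\ln I_0(t)=t-\frac12\ln(2\pi t)+\frac1{8t}+O(t^{-2}),\qquad t\to\infty,\label{I0}\\
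\ln\prod_{j=1}^{n-1}j!=\frac{n^2}2\ln n-\frac34n^2+\frac n2\ln(2\pi)-\frac1{12}\ln n+\zeta'(-1)+o(1),
\qquad n\to\infty.\label{barnes}
\end{gather}

Fix $s\ge2^{1/3}L$, put $r=\lceil s(t/2)^{1/3}\rceil$ and $n=t-r$, and let $t\to\infty$ through the
integers. Lemma \ref{sharp} applies to every term of the sum in (\ref{sum}), and $n-k=m-r$.
The three terms of (\ref{key}) lead to the sums
\begin{gather*}
\sum_{k=1}^{n-1}(n-k)\ln\frac kt=\ln\prod_{j=1}^{n-1}j!-\frac{n(n-1)}2\ln t,\\
\sum_{m=r+1}^{t-1}\frac{m-r}{8m^2}=\frac18\ln\frac tr-\frac18+o(1),\qquad\quad
\sum_{m=r+1}^{t-1}(m-r)\frac t{m^5}\le\frac t{3r^3}\le\frac2{3s^3}.
\end{gather*}
By (\ref{I0}), $n\ln I_0(t)=nt-\frac n2\ln(2\pi t)+\frac18+o(1)$. Adding these contributions and
using (\ref{barnes}), we obtain
\begin{equation}\label{final}
\ln\bigl(e^{-t^2/4}D_n\bigr)=t^2f\left(\frac nt\right)-\frac1{12}\ln n+\frac18\ln\frac tr
+\zeta'(-1)+O(s^{-3})+o(1),
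\end{equation}
where the constant in $O(s^{-3})$ is independent of $s$ and $t$, and
\[
f(v)=\frac{v^2}2\ln v-\frac34v^2+v-\frac14 .
\]
Since $f(1)=f'(1)=0$ and $f''(v)=\ln v$,
\[
t^2f\left(1-\frac rt\right)=-\frac{r^3}{6t}+O\left(\frac{r^4}{t^2}\right)\to-\frac{s^3}{12}.
\]
Moreover, $n/t\to1$ and $t/r\sim2^{1/3}t^{2/3}/s$, so that
\[
-\frac1{12}\ln n+\frac18\ln\frac tr\to-\frac18\ln s+\frac1{24}\ln2 .
\]
In particular, (\ref{final}) stays bounded as $t\to\infty$. By (\ref{limit}), $\det(I-K_s)$ is
therefore positive, and the left-hand side of (\ref{final}) tends to its logarithm.
This proves (\ref{main}). $\Box$

\section{Appendix}

We recall the standard proof of (\ref{limit}) (cf.\ \cite{BOO,J}). The
Geronimo-Case-Borodin-Okounkov identity \cite{GC,BO} for the symbol $e^{t\cos\theta}$ is the exact formula
\[
e^{-t^2/4}D_n(t)=\det(I-H^2),\qquad H=\bigl(J_{n+1+j+k}(t)\bigr)_{j,k\ge0},
\]
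where $J_\nu$ is the Bessel function. Let $\ell=(t/2)^{1/3}\ge1$, and write an integer $\nu$ as
$\nu=t+\ell u$. In the integral
$J_\nu(t)=\frac1{2\pi i}\oint e^{\frac t2(z-1/z)}z^{-\nu-1}dz$, put $z=e^{w/\ell}$ with $w=1+i\tau$:
\[
\ell J_\nu(t)=\frac1{2\pi}\int_{-\pi\ell}^{\pi\ell}
\exp\left\{2\ell^3\left(\sinh\frac w\ell-\frac w\ell\right)-uw\right\}d\tau .
\]
The first term in the exponent tends to $w^3/3$ as $t\to\infty$, and its real part is
\[
2\ell^3\left(\sinh\frac1\ell-\frac1\ell\right)-2\ell^3\sinh\frac1\ell\,\left(1-\cos\frac\tau\ell\right)
\le1-\frac{4\tau^2}{\pi^2}.
\]
Hence $|\ell J_\nu(t)|\le Ce^{-u}$ with an absolute constant $C$. If $t\to\infty$ and $u\to u_0$,
dominated convergence gives
\[
\ell J_\nu(t)\to\frac1{2\pi}\int_{-\infty}^\infty e^{w^3/3-u_0w}\,d\tau=\Ai(u_0).
\]

Now identify the $j$th basis vector with the normalized indicator function of $[j/\ell,(j+1)/\ell)$.
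Without changing $\det(I-H^2)$, this turns $H$ into the operator on $L^2(0,\infty)$ with kernel
$\ell J_{n+1+\lfloor\ell\xi\rfloor+\lfloor\ell\eta\rfloor}(t)$. In the regime (\ref{limit}),
this kernel is $O(e^{s-\xi-\eta})$ and tends pointwise to $A(\xi,\eta)=\Ai(\xi+\eta-s)$.
Thus $H\to A$ in Hilbert-Schmidt norm, $H^2\to A^2$ in trace norm, and
$\det(I-H^2)\to\det(I-A^2)$. The kernel of $A^2$ is $K(\xi-s,\eta-s)$, so the limit equals
$\det(I-K_s)$.

\end{document}
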